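\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fraki}{\mathfrak{i}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\BM}{\mathrm{BM}}
\DeclareMathOperator{\add}{add}
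\DeclareMathOperator{\hol}{hol}
\newcommand{\sqbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Homological Model for Decorated Hennings TQFTs]{A Homological Model for Hennings TQFTs Decorated With Cohomology Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of De Renzi, Martel, and Wang on the Hennings TQFT of quantum $\fsl_2$ decorated with cohomology classes. At every odd root of unity, and for every class, its state spaces are twisted homology groups of configuration spaces of surfaces. The isomorphism is explicit, and it is compatible with the quantum group and with all mapping classes. It follows that the associated representations of Torelli groups are integral and polynomial in the cohomology class, and that a single generic class detects everything that any class detects. We also show that decorations cannot improve faithfulness on the free group of braids of one handle around the others. On that group the question is equivalent, for every class, to the faithfulness of a colored Jones representation at the root of unity.
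\end{abstract}

\maketitle

\section{Introduction}

Non-semisimple TQFTs produce finite-dimensional representations of mapping class groups in which Dehn twists have infinite order. They are therefore natural test objects for the problem of whether these groups are linear. In \cite{DMW24}, De Renzi, Martel, and Wang constructed a TQFT $J = J_\fu$ for cobordisms decorated with cohomology classes, starting from a Hopf $\C/2\Z$-bialgebra $\fu$ attached to quantum $\fsl_2$. Let $\varSigma_g$ be the surface of genus $g \geq 1$ with one boundary component, let $r \geq 3$ be odd, and write $q^z = e^{2\pi\fraki z/r}$. Every class $\vartheta \in H^1(\varSigma_g;\C)$ determines a state space $U^\vartheta$ of dimension $r^{3g}$, which is a module over a Hopf algebra $\fu_0^\oplus$. Every $f \in \Mod(\varSigma_g)$ determines an isomorphism $J(f) : U^\vartheta \to U^{f_*\vartheta}$, up to a scalar. In particular, the Torelli group acts by a projective representation
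\[
 \bar\rho_{g,r}^{\,\vartheta} : \calI(\varSigma_g) \to \PGL(U^\vartheta).
\]

The same data determine a space $\calH^{\vartheta(r)}$ of \emph{small cycles} in the twisted homology of the configuration spaces of $\varSigma_g$, see \cite[Section~6.3.1]{DM22}. Its coefficients are given by the Schr\"odinger representation of the Heisenberg group, twisted by a character of $H_1(\varSigma_g)$, which we normalize to be $q^{2\vartheta}$. Mapping classes induce isomorphisms $f_* : \calH^{\vartheta(r)} \to \calH^{f_*\vartheta(r)}$, again up to scalars. The conjecture in \cite[Section~5.4]{DMW24}, which makes \cite[Conjecture~6.6]{DM22} precise, says that the two representations of the Torelli group are isomorphic. We prove it in the following stronger form.

\begin{theorem}\label{T:main}
For every odd $r \geq 3$ and every $\vartheta \in H^1(\varSigma_g;\C)$, Equation~\eqref{E:Phi} defines an isomorphism of $\fu_0^\oplus$-modules $\Phi^\vartheta : \calH^{\vartheta(r)} \to U^\vartheta$. For every $f \in \Mod(\varSigma_g)$, the maps $\Phi^{f_*\vartheta} \circ f_*$ and $J(f) \circ \Phi^\vartheta$ agree up to a non-zero scalar.
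\end{theorem}

The integrality expected in \cite[Section~5.4]{DMW24} is a consequence. Let $\alpha_j,\beta_j$ denote the values of $\vartheta$ on the standard basis of $H_1(\varSigma_g)$.

\begin{corollary}\label{C:polynomial}
In the integral bases of \cite[Section~5.1]{DMW24}, each $\bar\rho_{g,r}^{\,\vartheta}(f)$ is represented by a matrix whose entries are Laurent polynomials in $q^{\alpha_1},q^{\beta_1},\ldots,q^{\alpha_g},q^{\beta_g}$. The coefficients of these polynomials belong to $\Z[q]$ and do not depend on $\vartheta$.
\end{corollary}

\subsection{State of the art}

Undecorated non-semisimple representations go back to Hennings, Lyubashenko, and Kerler \cite{H96,L94,KL01}. Representations of Torelli groups that depend on a cohomology class were first constructed, for closed surfaces, by Blanchet, Costantino, Geer, and Patureau-Mirand \cite{BCGP14}. On the homological side, the model result is the linearity of braid groups, due to Bigelow and Krammer \cite{B00,K02}. The idea of letting quantum $\fsl_2$ act by adding and removing configuration points is due to Felder and Wieczerkowski \cite{FW91}, and it was carried out for punctured discs by Martel \cite{M20}. Heisenberg homology was introduced by Blanchet, Palmer, and Shaukat \cite{BPS21}, and its kernels were studied by Detcherry and Martel \cite{DeM24}.

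The closest earlier result is \cite[Theorem~6.1]{DM22}, in which De Renzi and Martel prove the case $\vartheta = 0$ of Theorem~\ref{T:main}. Our isomorphism has the same shape as theirs, and we use their calculus of twisted cycles. They applied that result to integrality in \cite{DM24}, and Andreev extended it to undecorated cobordisms in \cite{A26}.

\subsection{Main results}

The proof in \cite{DM22} compares the full matrices of all Lickorish twists. Here the cohomology class simplifies the argument. Two of the three families of twists commute with an auxiliary action of the quantum group. For generic $\vartheta$, this determines them by a single leading term, and continuity then gives the result for all $\vartheta$. In particular, we do not use the known case $\vartheta = 0$.

The reason given in \cite[Section~1.2]{DMW24} for introducing decorations is that a single well-chosen class might detect every element of the Torelli group. Our second theorem describes what can be gained by varying the class.

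\begin{theorem}\label{T:kernels}
Let $r \geq 3$ be odd.
\begin{enumerate}
 \item If the $2g$ numbers $e^{2\pi\fraki\alpha_j}, e^{2\pi\fraki\beta_j}$ are algebraically independent over $\Q$, then $\ker \bar\rho_{g,r}^{\,\vartheta}$ is the intersection of the kernels $\ker \bar\rho_{g,r}^{\,\vartheta'}$ over all classes $\vartheta'$. It is a normal subgroup of $\Mod(\varSigma_g)$.
 \item If $\bar\rho_{g,r}^{\,\vartheta}(f) \neq 1$ for one pair $(r,\vartheta)$, then there is $r_0$ such that $\bar\rho_{g,r'}^{\,\vartheta'}(f) \neq 1$ for all odd $r' \geq r_0$ and all classes $\vartheta'$.
 \item Let $g \geq 3$, and let $\varPi$ be the free group of pure braids on $g$ strands in which only the last strand moves, acting on $\varSigma_g$ by braiding the handles. For any class $\vartheta$, the representation $\bar\rho_{g,r}^{\,\vartheta}$ is faithful on $\varPi$ if and only if the R-matrix action of $\varPi$ on some tensor product of $g$ simple modules over the small quantum group $\fu_0^0$ is faithful. This condition does not involve $\vartheta$.
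\end{enumerate}
\end{theorem}

Part~(1) makes the continuity argument proposed in \cite{DMW24} rigorous. Part~(3) shows that this argument cannot avoid an undecorated problem in genus zero. It also implies that, if some $\bar\rho_{g,r}^{\,\vartheta}$ is faithful, then the braid group on $g$ strands is linear over $\Z$, see Corollary~\ref{C:braids}. We do not decide whether the representations $\bar\rho_{g,r}^{\,\vartheta}$ are faithful, and so we do not settle the linearity of Torelli groups.

\subsection{Structure of the paper}

Section~\ref{S:quantum} computes the quantum representations in a basis adapted to the decoration. Section~\ref{S:homological} sets up the homological representations in a planar model. Section~\ref{S:iso} proves Theorem~\ref{T:main}, and Section~\ref{S:consequences} proves Corollary~\ref{C:polynomial} and Theorem~\ref{T:kernels}.

\section{Decorated quantum representations}\label{S:quantum}

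We write $\{z\} = q^z - q^{-z}$ and $[k] = \{k\}/\{1\}$, and we use the corresponding factorials and binomial coefficients. The symbol $\propto$ means equality up to a factor that is a nowhere vanishing entire function of the labels $\alpha_j,\beta_j$ alone. Examples of such factors are $q^{r\mu}$ and $q^{-r\mu}$ for $\mu \in \alpha_j + 2\Z$.

\subsection{Idempotent bases}

We recall the Hopf group-bialgebra of \cite[Section~5]{DMW24}, writing $F$ for the generator denoted there by $F^{(1)}$. Consider the Hopf algebra generated by $E$, $F$, and $K^z$ for $z \in \C$, with $K^zK^{z'} = K^{z+z'}$, $K^0=1$, and
\begin{gather*}
 E^r = F^r = 0, \quad K^zE = q^{2z}EK^z, \quad K^zF = q^{-2z}FK^z, \quad [E,F] = K - K^{-1}, \\
 \Delta(E) = E \otimes K + 1 \otimes E, \quad \Delta(F) = K^{-1} \otimes F + F \otimes 1, \quad \Delta(K^z) = K^z \otimes K^z.
\end{gather*}
In its quotient by $K^{r/2} = q^{\alpha r/2}$, let $\fu_\alpha^0$ be the subalgebra generated by $E,F,K$, and let $\fu_\alpha^\beta = \fu_\alpha^0 K^\beta$. These spaces only depend on $\alpha$ and $\beta$ modulo $2$. We set $\fu_0^\oplus = \bigoplus_{\beta \in \C/2\Z} \fu_0^\beta$ and $F^{(a)} = F^a/[a]!$.

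For $\mu \in \alpha + 2\Z$, let $T_\mu \in \fu_\alpha^0$ be the projector onto the eigenvalue $q^\mu$ of $K$. The integral basis of \cite[Section~5.1]{DMW24} consists of the elements $E^\ell F^{(a)} T_\mu K^\beta$. We will use instead the elements
\[
 e_\mu^\beta := q^{-\beta\mu} T_\mu K^\beta \in \fu_\alpha^\beta,
 \qquad \text{which satisfy} \qquad e_{\mu+2r}^\beta = q^{-2r\beta} e_\mu^\beta.
\]
They behave like ordinary weight idempotents. Indeed, the definitions give
\begin{gather*}
 e_\mu^\beta e_\mu^{\beta'} = e_\mu^{\beta+\beta'}, \qquad
 e_\mu^\beta E = E e_{\mu-2}^\beta, \qquad
 e_\mu^\beta F = F e_{\mu+2}^\beta, \\
 \Delta(e_\mu^\beta) = \sum_\nu e_{\mu-\nu}^\beta \otimes e_\nu^\beta, \qquad
 S(e_\mu^\beta) = e_{-\mu}^{-\beta},
\end{gather*}
and $e_\mu^\beta e_\nu^{\beta'} = 0$ unless $\mu \equiv \nu \pmod{2r}$. Here and below, a sum over weights runs over the appropriate coset of $2\Z$ modulo $2r\Z$, and its terms do not depend on the representatives.

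In this notation, the R-matrix of \cite[Section~5.3]{DMW24} in degrees $(\alpha,\beta)$ and its inverse are
\begin{align*}
 R &= \sum_{m,\mu,\nu} q^{\frac{m(m-1)}{2} + \frac{\mu\nu}{2}} e_\mu^{\beta/2} E^m \otimes e_\nu^{\alpha/2} F^{(m)}, \\
 R^{-1} &= \sum_{m,\mu,\nu} (-1)^m q^{-\frac{m(m-1)}{2} - \frac{\mu\nu}{2}} E^m e_\mu^{-\beta/2} \otimes F^{(m)} e_\nu^{-\alpha/2},
\end{align*}
where $0 \leq m < r$. The pivotal element is $K^{1-r}$, and the left integral satisfies
\[
 \lambda(E^\ell e_\mu^0 F^{(a)}) \propto \delta_{\ell,r-1}\delta_{a,r-1} q^\mu.
\]
Write $R = R' \otimes R''$, so that $R^{-1} = S(R') \otimes R''$. The standard expressions $v^{-1} = R'' K^{1-r} R'$ and $v = S(R') K^{1-r} R''$ for the ribbon element give, in degree $\gamma$,
\begin{align}
 v^{-1} &\propto \sum_\xi q^{\frac{\xi^2}{2} + \xi} e_\xi^\gamma \pmod{F\fu_\gamma^\gamma}, \label{E:v_inverse} \\
 v &\propto \sum_{m,\xi} (-1)^m q^{-\frac{m(m-1)}{2} - m\xi - \frac{\xi^2}{2} + \xi} E^m e_\xi^{-\gamma} F^{(m)}. \label{E:v}
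\end{align}

\subsection{State spaces and their legs}

The state space is $U^\vartheta = \bigotimes_{j=1}^g \fu_{\alpha_j}^{\beta_j}$, with the adjoint action of $\fu_0^\oplus$. A basis of $\fu_\alpha^\beta$ is given by
\[
 X(b,a,\mu) := E^{r-1-b} e_\mu^\beta F^{(a)}, \qquad 0 \leq a,b < r,
\]
where $\mu$ runs over representatives of $\alpha + 2\Z$ modulo $2r$. We set $X(b,a,\mu) = 0$ for all other values of $a$ and $b$.

Each factor carries two commuting actions, the \emph{left leg} $h_L x = hx$ and the \emph{right leg} $h_R x = xS(h)$. Using
\begin{align*}
 [E^\ell,F] &= [\ell] E^{\ell-1}(q^{\ell-1}K - q^{1-\ell}K^{-1}), \\
 [E,F^{(a)}] &= F^{(a-1)}(q^{1-a}K - q^{a-1}K^{-1}),
\end{align*}
we find, for $X = X(b,a,\mu)$,
\begin{equation}\label{E:legs}
\begin{aligned}
 K_L X &= q^{\mu-2b-2} X, \qquad K_R X = q^{-\mu-2a} X, \\
 E_L X &= X(b-1,a,\mu), \\
 E_R X &= -q^{2-\mu-2a} X(b-1,a,\mu-2) + (q^{1-a} - q^{3-3a-2\mu}) X(b,a-1,\mu), \\
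 F_L X &= [b+1]\{\mu-b-2\} X(b+1,a,\mu) + [a+1] X(b,a+1,\mu-2), \\
 F_R X &= -q^{\mu+2a}[a+1] X(b,a+1,\mu).
\end{aligned}
\end{equation}

We give the left and right legs of the $j$th factor the numbers $2j-1$ and $2j$. For an interval $I \subset \{1,\ldots,2g\}$, let $h_I$ denote the action of $h$ on the legs in $I$ through the iterated coproduct. We write ${<}I$ and ${>}I$ for the intervals on the two sides of $I$. The adjoint action is the case $I = \{1,\ldots,2g\}$. Each $K_I^r$ is a scalar that only depends on $\alpha_1,\ldots,\alpha_g$.

\subsection{Dehn twists}

The group $\Mod(\varSigma_g)$ is generated by the Lickorish twists $\tau_{A_j}, \tau_{B_j}$ for $1 \leq j \leq g$, and $\tau_{Z_k}$ for $1 \leq k < g$, where the curve $Z_k$ connects the handles $k$ and $k+1$. For a factorizable ribbon Hopf algebra, \cite[Proposition~4.2]{DM22} states that, up to scalars, they act on the corresponding tensor factors by
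\begin{equation}\label{E:twists}
\begin{gathered}
 \tau_A : x \mapsto v^{-1}x, \qquad
 \tau_B : x \mapsto \lambda(v_{(2)}x)S(v_{(1)}), \\
 \tau_Z : x \otimes y \mapsto xS(v^{-1}_{(1)}) \otimes v^{-1}_{(2)}y.
\end{gathered}
\end{equation}
The same formulas describe $J$. Indeed, the tangles representing these mapping cylinders do not depend on the decoration. The algorithm of \cite[Section~4]{DMW24}, and the axioms used to simplify its output, are the undecorated ones with every structure map replaced by the component that the labels prescribe. Thus $\tau_A$ maps $\fu_\alpha^\beta$ to $\fu_\alpha^{\beta+\alpha}$, and $\tau_B$ maps $\fu_\alpha^\beta$ to $\fu_{\alpha-\beta}^\beta$.

Since $v$ is central and fixed by $S$, we can treat two of the three families together. We set
\begin{equation}\label{E:I}
\begin{aligned}
 \tau_I &= \tau_{A_k}, & \gamma &= -\alpha_k & &\text{for } I = \{2k\}, \\
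 \tau_I &= \tau_{Z_k}, & \gamma &= \alpha_{k+1}-\alpha_k & &\text{for } I = \{2k,2k+1\}.
\end{aligned}
\end{equation}
In both cases $h \mapsto h_I$ is an action of $\fu_\gamma^0$, and $J(\tau_I)$ is represented by $v_I^{-1}$. It replaces the label $\beta_k$ with $\beta_k - \gamma$ and, in the second case, $\beta_{k+1}$ with $\beta_{k+1} + \gamma$. The other labels do not change.

\begin{lemma}\label{L:quantum_B}
Up to a scalar, $J(\tau_B)$ sends $X(b,a,\mu)$ to
\[
 \sum_{i=0}^a \sum_\nu (-1)^i \sqbinom{b+i}{i} q^{-i(a+b+\mu) - \frac{i(i-3)}{2} - (b+i)\nu - \frac{\nu^2}{2}} X(b+i,a-i,\mu-\nu),
\]
where $\nu \in \beta + 2\Z$.
\end{lemma}

\begin{proof}
Since $\lambda$ is a left integral, we have
\[
 \lambda(v_{(2)}x)S(v_{(1)}) = \lambda(v_{(3)}x_{(2)})S(v_{(1)})v_{(2)}x_{(1)} = \lambda(vx_{(2)})x_{(1)}.
\]
Set $\ell = r-1-b$. By the quantum binomial theorem, $\Delta(X(b,a,\mu))$ equals
\[
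 \sum_{i,j,\nu} \sqbinom{\ell}{i} q^{(i+\nu)(\ell-i) - j(a-j+\mu-\nu)} E^{\ell-i} e_{\mu-\nu}^\beta F^{(a-j)} \otimes E^i e_\nu^\beta F^{(j)}.
\]
To evaluate $\lambda(vE^i e_\nu^\beta F^{(j)})$, we insert \eqref{E:v} to the right of $E^i$. The result vanishes unless $i = j$, and in that case only the term with $m = r-1-i$ and $\xi = \nu - 2m$ contributes. Its sign $(-1)^m$ cancels against the one in $F^{(m)}F^{(i)} = (-1)^i F^{(r-1)}$. Therefore
\[
 \lambda(vE^i e_\nu^\beta F^{(i)}) \propto q^{-\frac{m(m-1)}{2} - m\xi - \frac{\xi^2}{2} + 2\xi} \propto q^{-\frac{i(i-5)}{2} - (i-1)\nu - \frac{\nu^2}{2}}.
\]
The claim follows by substituting $\sqbinom{r-1-b}{i} = (-1)^i\sqbinom{b+i}{i}$.
\end{proof}

\section{Decorated homological representations}\label{S:homological}

\subsection{Local systems}

We draw $\varSigma_g$ in the plane as a horizontal rectangle with $2g$ bands attached along its top side, and we call $\partial_-$ its bottom side. The cores of the bands extend to disjoint arcs $A_j,B_j$ with endpoints on $\partial_-$. We call these arcs \emph{chords}, and their endpoints \emph{feet}. Every chord is drawn as the graph of a function, and is oriented from left to right. The handles are numbered from left to right, and the feet of the $j$th one appear in the order
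\[
 B_j^-, \quad A_j^-, \quad B_j^+, \quad A_j^+.
\]
The two bands of a handle overlap once in the drawing. The vertical line through the center of this overlap meets each of them in a segment, called its \emph{cut}. To the left of the cuts we regard the band of $B_j$ as lying above the band of $A_j$, and to their right as lying below it.

For $\alpha,\beta \in \C$, let $V_\alpha^\beta$ be the $r$-dimensional vector space spanned by vectors $w_\mu$, with $\mu \in \alpha + 2\Z$, subject to $w_{\mu+2r} = q^{-2r\beta}w_\mu$. We set
\[
 t = q^{-2}, \qquad \sA w_\mu = q^{2\mu} w_\mu, \qquad \sB w_\mu = w_{\mu-2},
\]
so that $\sA\sB = t^2\sB\sA$. Let $V^\vartheta = \bigotimes_j V_{\alpha_j}^{\beta_j}$, where $\alpha_j = \vartheta(A_j)$ and $\beta_j = \vartheta(B_j)$, and let $\sA_j,\sB_j$ act on the $j$th factor. Since $r$ is odd, this action is irreducible.

We define a local system $\calV^\vartheta$ on the unordered configuration space $\Conf_n(\varSigma_g)$. Its fiber is $V^\vartheta$ at every configuration whose points have distinct abscissas and avoid the cuts. Along a generic path, transport is the ordered product of the following contributions.
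\begin{itemize}
 \item A point that overtakes another one from left to right contributes $-t$ if it passes below, and $-t^{-1}$ if it passes above.
 \item A point that crosses the cut of $A_j$ or of $B_j$ from left to right contributes $\sA_j$ or $\sB_j$, respectively.
\end{itemize}
The reverse moves contribute the inverses. Flatness is immediate around all strata of codimension two, except the one where two points lie on the two cuts of the same handle. There, it is the relation $\sA_j\sB_j = t^2\sB_j\sA_j$.

\begin{remark}\label{R:conventions}
The vectors $u_m = q^{2m\beta}w_{\alpha+2m}$, for $m \in \Z/r\Z$, satisfy
\begin{equation}\label{E:u}
 \sA u_m = q^{2\alpha} q^{4m} u_m, \qquad \sB u_m = q^{2\beta} u_{m-1}.
\end{equation}
Hence $\calV^\vartheta$ is the Schr\"odinger local system of \cite{DM22}, in which half twists act by $-q^{-2}$, twisted by the character $q^{2\vartheta}$. This is how we normalize the deformation parameters of \cite[Section~6.3.1]{DM22}. We identify our planar model with the surface of \cite{DMW24} by matching the twists of Section~\ref{S:action} with those of \eqref{E:twists}. The labels then transform in the same way on both sides, so the two bases of $H_1(\varSigma_g)$ agree up to a common sign. We orient them so that they agree. The opposite convention would replace $\vartheta$ with $-\vartheta$.
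\end{remark}

\subsection{Twisted cycles}

We consider the Borel--Moore homology groups
\[
 \calH_n^\vartheta = H_n^\BM(\Conf_n(\varSigma_g \smallsetminus \partial_-);\calV^\vartheta), \qquad \calH^\vartheta = \bigoplus_{n \geq 0} \calH_n^\vartheta.
\]
Equivalently, $\calH_n^\vartheta$ is the Borel--Moore homology of $\Conf_n(\varSigma_g)$ relative to the configurations that meet $\partial_-$.

A family of disjoint oriented arcs with endpoints on $\partial_-$, each carrying a given number of points, determines a properly embedded product of open simplices. It defines a class in $\calH^\vartheta$ once we choose a generic \emph{reference configuration} in it, and a vector in the fiber over that configuration. We orient it by listing the points of the reference configuration from left to right. The following rules are those of \cite[Proposition~2.13]{DM22} in our conventions. They are obtained by subdividing simplices.
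\begin{itemize}
 \item \emph{Transport.} When the reference configuration moves, the vector is transported as above, but with $t^{\pm1}$ in place of $-t^{\pm1}$. Indeed, overtaking also reverses the orientation.
 \item \emph{Cutting.} If an interior point of an arc carrying $m$ points is pushed to $\partial_-$, then the class is the sum, for $0 \leq i \leq m$, of the classes with $i$ points on the first half and $m-i$ points on the second one.
 \item \emph{Fusion.} Two parallel arcs can be merged by summing over all shuffles of their points. Suppose that both run rightwards, and that the $i$ reference points of one lie immediately to the left of the $m$ reference points of the other. The resulting factor is $q^{im}\sqbinom{m+i}{i}$ if the first arc is the upper one, and $q^{-im}\sqbinom{m+i}{i}$ if it is the lower one.
\end{itemize}

Let $\varGamma(\boldsymbol{b},\boldsymbol{a})w$ be the class with $b_j$ points on $B_j$ and $a_j$ points on $A_j$, with all reference points near the initial feet, and with vector $w \in V^\vartheta$. These classes give a direct sum decomposition
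\[
 \calH^\vartheta = \bigoplus_{\boldsymbol{b},\boldsymbol{a}} \varGamma(\boldsymbol{b},\boldsymbol{a})V^\vartheta,
\]
see \cite[Theorem~A]{BPS21} or \cite[Proposition~2.9]{DM22}. The proof is Bigelow's argument \cite[Lemma~3.1]{B04}, which compresses the surface onto the chords and $\partial_-$. It applies to any local system, and to any regular neighborhood of the union of the chords with segments of $\partial_-$ containing their feet. The space $\calH^{\vartheta(r)}$ of \emph{small cycles} is the sum of the terms with $a_j,b_j < r$ for all $j$.

\subsection{Adding and removing points}\label{S:operators}

The \emph{leg} $2j-1$ is the foot $B_j^-$, and the leg $2j$ consists of the feet $A_j^-,B_j^+,A_j^+$. For an interval $I$ of legs, let $D_I \subset \partial_-$ be a closed segment containing exactly their feet. Given a partition of the legs into intervals, let $\varSigma'$ be a thin regular neighborhood of the chords and of the corresponding segments $D_I$. By the previous paragraph, the inclusion $\varSigma' \subset \varSigma_g$ induces an isomorphism on twisted homology.

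The two ends of each $D_I$ are joined by an arc of $\partial\varSigma'$. We orient it from the left end to the right one, we push it slightly outside of $\varSigma'$, and we call it $C_I$. Explicitly:
\begin{itemize}
 \item $C_{2j}$ runs along the upper side of $A_j$;
 \item $C_{2j-1}$ runs along the upper side of $B_j$, then backwards along the lower side of $A_j$, and then backwards along the lower side of $B_j$;
 \item $C_I$ is the concatenation of the arcs $C_i$ for $i \in I$.
\end{itemize}

We use three operators on the twisted homology of $\varSigma'$, and hence on $\calH^\vartheta$.
\begin{itemize}
 \item The operator $\partial_I$ takes the part of the boundary of a cycle where one point lies in $D_I$, slides this point along $\partial_-$ to the right end, and deletes it. Terminal endpoints of arcs are counted positively, and initial ones negatively. Up to a sign depending on $n$, this is a component of the connecting homomorphism for the space of configurations with at most one point on $\partial_-$.
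 \item The operator $\add_I$ takes the product of a cycle with the arc $C_I$. The new point is created at the left end of $\partial_-$, and slides along $\partial_-$ to the beginning of $C_I$.
 \item The operator $\hol_I$ is induced by an automorphism of the local system. An extra point is created at the left end of $\partial_-$, slides to $C_I$, runs through it, slides back, and is deleted.
\end{itemize}
These operators do not depend on the rest of the partition. Subdividing $D_I$ and $C_I$ gives
\begin{equation}\label{E:additivity}
 \partial_I = \sum_{i \in I} \partial_i, \qquad
 \hol_I = \prod_{i \in I} \hol_i, \qquad
 \add_I = \sum_{i \in I} \add_i \prod_{\substack{i' \in I \\ i' < i}} \hol_{i'}.
\end{equation}

\begin{lemma}\label{L:operators}
Let $g = 1$, call the two legs $L$ and $R$, and set $Y(b,a,\mu) = \varGamma(b,a)w_\mu$, with $Y(b,a,\mu) = 0$ if $a < 0$ or $b < 0$. For $Y = Y(b,a,\mu)$ we have
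\begin{align*}
 \hol_L Y &= q^{4b+4-2\mu} Y, \qquad \hol_R Y = q^{4a+2\mu} Y, \\
 \partial_L Y &= -q^{2-2a-2b} Y(b-1,a,\mu), \\
 \partial_R Y &= q^{2a} Y(b-1,a,\mu-2) + (q^{2\mu} - q^{2-2a}) Y(b,a-1,\mu), \\
 \add_L Y &= q^b[b+1](1 - q^{2b+4-2\mu}) Y(b+1,a,\mu) \\*
 &\qquad - q^{3a+2b+4-2\mu}[a+1] Y(b,a+1,\mu-2), \\
 \add_R Y &= q^{a-2b}[a+1] Y(b,a+1,\mu).
\end{align*}
In higher genus, the same formulas describe the legs of the $j$th handle, with an extra factor $t^{n_>}$ for $\partial$ and $t^{n_<}$ for $\add$. Here $n_>$ and $n_<$ are the numbers of points on the handles to the right and to the left of the $j$th one.
\end{lemma}

\begin{proof}
A point that leaves through $B^-$ or $A^-$ slides below $a+b-1$ or $a-1$ points, respectively, which gives the coefficients $-t^{a+b-1}$ and $-t^{a-1}$. A point that leaves through $B^+$ passes above the $a$ points of $A$ and crosses the cut of $B$, which gives $t^{-a}\sB$. A point that leaves through $A^+$ gives $\sA$.

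The extra point reaches $C_R$ by passing below the $b$ points of $B$, and then fuses into $A$ from above. This gives $t^b q^a[a+1]$. The complete loop gives $t^{-2a}\sA$.

Now we cut $C_L$ into its three strands. The first one fuses into $B$ with factor $q^b[b+1]$. When the extra point reaches the reference points of $A$ along the second strand, its transport is $t^{-a-b}\sA^{-1}\sB$. This strand runs backwards, and passes leftwards below those points. It therefore fuses into $A$ with the additional factor $-\sum_{i=0}^a t^{-i} = -q^a[a+1]$. The extra point then passes rightwards below the points of $A$, crosses the cut of $B$ backwards, and passes leftwards above the points of $A$. It reaches the reference points of $B$ along the third strand with transport $t^{-b}\sB^{-1}\sA^{-1}\sB$, and fuses with the additional factor $-q^b[b+1]$. The complete loop gives $t^{-2b}\sB^{-1}\sA^{-1}\sB$. We conclude using $\sA^{-1}\sB w_\mu = q^{4-2\mu}w_{\mu-2}$.

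The extra factors in higher genus come from sliding below the points of the other handles.
\end{proof}

Since $[r] = 0$, all these operators preserve small cycles. Following \cite{FW91,M20,DM22}, we let the generators of $\fu_0^\oplus$ act on $\calH^{\vartheta(r)}$ by
\begin{equation}\label{E:u_action}
 E \mapsto \partial_{\{1,\ldots,2g\}}, \qquad
 F \mapsto -q^{-2g}\add_{\{1,\ldots,2g\}}, \qquad
 K^z \mapsto q^{2z(g(r-1)-n)},
\end{equation}
where $n$ is the number of points. Proposition~\ref{P:operators} will show that this defines an action.

\subsection{Action of mapping classes}\label{S:action}

We represent mapping classes by diffeomorphisms that fix a collar of the boundary. For a path $P$ in $\varSigma_g$ with endpoints on $\partial_-$, let $M^\vartheta(P)$ denote the transport of a single point along $P$. Paths are concatenated from left to right, so $M^\vartheta(PP') = M^\vartheta(P')M^\vartheta(P)$. Suppose that an isomorphism $\psi_f : V^\vartheta \to V^{f_*\vartheta}$ satisfies
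\begin{equation}\label{E:psi}
 \psi_f M^\vartheta(P) = M^{f_*\vartheta}(f(P)) \psi_f \qquad \text{for all } P.
\end{equation}
The surface braid group is generated by braids in a collar of $\partial_-$, together with loops of one point while the others stay at the far left. Hence $\psi_f$ extends, for every $n$, to an isomorphism of local systems that covers $f$ and equals $\psi_f$ on configurations in that collar. We denote by $f_* : \calH^\vartheta \to \calH^{f_*\vartheta}$ the induced map. By Schur's lemma, $\psi_f$ is unique up to a scalar, so these maps compose projectively. This is the construction of \cite{BPS21,DM22}. We now exhibit $\psi_f$ for the generators.

For $I$ as in \eqref{E:I}, the twist $\tau_I$ is performed along a curve in $\varSigma'$ parallel to $D_I \cup C_I$. It prepends $C_I$ to every arc that leaves $D_I$, and appends $C_I^{-1}$ to every arc that arrives there. For a basis vector $w = w_{\mu_1} \otimes \ldots \otimes w_{\mu_g}$, we set
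\begin{equation}\label{E:psi_I}
 \psi_{\tau_I}(w) = q^{\frac{\xi_0^2}{2} + \xi_0} w, \qquad
 \xi_0 = \begin{cases} -\mu_k & \text{if } I = \{2k\}, \\ \mu_{k+1} - \mu_k - 2 & \text{if } I = \{2k,2k+1\}. \end{cases}
\end{equation}
This is well defined, given the change of labels described after \eqref{E:I}. The operator $\sC = M(C_I)$ acts on $w$ by $q^{-2\xi_0}$. Therefore $\psi = \psi_{\tau_I}$ satisfies $\psi\sB_k = \sC^{-1}\sB_k\psi$ and, in the second case, $\psi\sB_{k+1} = \sB_{k+1}\sC\psi$. It commutes with the other generators, so \eqref{E:psi} holds.

The twist $\tau_{B_j}$ has the same handedness, and is performed along the curve that runs just below $B_j$ and closes up along $\partial_-$. It replaces $A_j$ with $B_jA_j$, and fixes the other chords. On the $j$th factor, we set
\begin{equation}\label{E:psi_B}
 \psi_{\tau_B} : V_\alpha^\beta \to V_{\alpha-\beta}^\beta, \qquad
 \psi_{\tau_B}(w_\mu) = \sum_\nu q^{-\frac{\nu^2}{2} - \nu} w_{\mu-\nu},
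\end{equation}
where $\nu \in \beta + 2\Z$. This map commutes with $\sB$, and shifting $\nu$ by $2$ gives $\psi_{\tau_B}\sA = \sA\sB\psi_{\tau_B}$. It is invertible by irreducibility, and it satisfies \eqref{E:psi}.

\begin{lemma}\label{L:natural}
If $f$ is supported in the interior of the surface $\varSigma'$ associated with a partition, then $f_*$ commutes with $\partial_I$, $\add_I$, and $\hol_I$ for every interval $I$ of that partition.
\end{lemma}

\begin{proof}
Placing an extra point at either end of $\partial_-$ identifies the local systems for $n$ and $n+1$ points. This identification commutes with the lifts of $f$, because both lifts equal $\psi_f$ in the collar, and $\Conf_n(\varSigma_g)$ is connected. Furthermore, $f$ fixes $\partial_-$ and the arcs $C_I$ pointwise. The claim now follows from the naturality of transport, of products, and of connecting homomorphisms.
\end{proof}

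\section{Proof of the isomorphism}\label{S:iso}

We set
\[
 N(b,a,\mu) = (-1)^b q^{(2a+b-1)\mu - b(b-1) + \frac{a(a-1)}{2}},
\]
and we define $\Phi = \Phi^\vartheta : \calH^{\vartheta(r)} \to U^\vartheta$ by
\begin{equation}\label{E:Phi}
 \Phi\Bigl(\varGamma(\boldsymbol{b},\boldsymbol{a}) \bigotimes_{j=1}^g w_{\mu_j}\Bigr)
 = \bigotimes_{j=1}^g q^{2(g-j)(a_j+b_j)} N(b_j,a_j,\mu_j) X(b_j,a_j,\mu_j).
\end{equation}
The coefficient $N$ is $2r$-periodic in $\mu$, while $w_\mu$ and $e_\mu^\beta$ have the same quasi-periodicity. Hence $\Phi$ is a well-defined linear isomorphism.

\subsection{Action of the quantum group}

\begin{proposition}\label{P:operators}
For every interval $I$ of legs, we have
\[
 \Phi\,\partial_I = E_I K_{>I} \Phi, \qquad
 \Phi \add_I = -q^{2g} K_{<I} F_I \Phi, \qquad
 \Phi \hol_I = K_I^{-2} \Phi.
\]
In particular, \eqref{E:u_action} defines an action of $\fu_0^\oplus$, and $\Phi$ is an isomorphism of modules.
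\end{proposition}

\begin{proof}
Writing $N = N(b,a,\mu)$, we have
\begin{gather*}
 N(b+1,a,\mu) = -q^{\mu-2b}N, \qquad N(b,a+1,\mu) = q^{2\mu+a}N, \\
 N(b,a,\mu-2) = q^{2-4a-2b}N.
\end{gather*}
We substitute these ratios in Lemma~\ref{L:operators} and compare the result with \eqref{E:legs}. In genus one, this gives
\begin{align*}
 \Phi\,\partial_L &= E_LK_R\Phi, & \Phi\add_L &= -q^2F_L\Phi, & \Phi\hol_L &= K_L^{-2}\Phi, \\
 \Phi\,\partial_R &= E_R\Phi, & \Phi\add_R &= -q^2K_LF_R\Phi, & \Phi\hol_R &= K_R^{-2}\Phi.
\end{align*}
In higher genus, $K_LK_R$ acts on each factor by $t^{a+b+1}$. Thus $K$ acts by $t^{n_>+g-j}$ on the handles to the right of the $j$th one, and by $t^{n_<+j-1}$ on those to its left. Together with the factor $q^{2(g-j)(a_j+b_j)}$ in \eqref{E:Phi}, this proves the claim when $I$ is a single leg. The general case follows from \eqref{E:additivity} and from the coproducts of $E$ and $F$. Finally, the adjoint action of $K^z$ on $X(b,a,\mu)$ is given by $q^{2z(r-1-b-a)}$, in agreement with \eqref{E:u_action}.
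\end{proof}

\subsection{Twists that act by the ribbon element}

\begin{lemma}\label{L:rigidity}
Suppose that $2\gamma \notin \Z$. If a morphism $h : W \to W'$ of finite-dimensional $\fu_\gamma^0$-modules satisfies $h(W) \subset FW'$, then $h = 0$.
\end{lemma}

\begin{proof}
The submodule $h(W)$ is annihilated by $F^{r-1}$. If it is not zero, then it contains a vector $x \neq 0$ with $Ex = 0$ and $Kx = q^\xi x$, where $\xi \in \gamma + 2\Z$. But
\[
 E^{r-1}F^{r-1}x = \prod_{m=1}^{r-1} [m]\{\xi-m+1\}\, x \neq 0. \qedhere
\]
\end{proof}

\begin{proposition}\label{P:AZ}
For $I$ as in \eqref{E:I}, the map $(\tau_I)_*$ preserves small cycles, and $\Phi \circ (\tau_I)_* \propto v_I^{-1} \circ \Phi$.
\end{proposition}

\begin{proof}
We use the partition into the intervals ${<}I$, $I$, and ${>}I$, omitting any that is empty.

Let $y = \varGamma(\boldsymbol{b},\boldsymbol{a})w$ be a small cycle. The twist adds one copy of $C_I^{\pm1}$ at every foot in $D_I$. We push the portions of the twisted chords that run along $D_I$ into $\partial_-$, starting with the lowest one, and we apply the cutting rule. This expresses $(\tau_I)_*y$ as a sum of classes supported on the original chords and on parallel copies of $C_I$, with fewer than $r$ points on each arc. We call \emph{leading} the term with no points on the copies of $C_I$. For $m < r$, a copy with $m$ points is a non-zero multiple of $m$ copies with one point each, by the fusion rule. Hence every other term has the form $\add_I^m(y')$, with $m \geq 1$ and $y'$ small. In particular, $(\tau_I)_*$ preserves small cycles.

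We may therefore set
\[
 T = \Phi \circ (\tau_I)_* \circ \Phi^{-1} : U^\vartheta \to U^{\vartheta'}, \qquad \vartheta' = (\tau_I)_*\vartheta.
\]
By Lemma~\ref{L:natural} and Proposition~\ref{P:operators}, $T$ commutes with $K_{<I}^2$, $K_I^2$, $K_{>I}^2$, $E_IK_{>I}$, and $K_{<I}F_I$. The $r$th powers of $K_{<I}$, $K_I$, and $K_{>I}$ are scalars, and they are the same on $U^\vartheta$ and $U^{\vartheta'}$. Since $r$ is odd, $T$ commutes with these three operators, and hence with $E_I$ and $F_I$. Thus $T$ is a morphism of $\fu_\gamma^0$-modules. The same is true of $v_I^{-1}$, because $v$ is central.

Next, we compare the two morphisms modulo $F_IU^{\vartheta'}$. By \eqref{E:legs}, $F_I$ sends a basis vector with $a_k < r-1$ to a non-zero multiple of the one with $a_k$ increased by $1$, plus terms with $a_k$ unchanged. So $U^\vartheta$ is spanned by $F_IU^\vartheta$ and by the basis vectors with $a_k = 0$, and it is enough to consider the latter.

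Let $y$ be the cycle corresponding to such a vector. If $I = \{2k\}$, then all its reference points lie near feet outside of $D_I$. If $I = \{2k,2k+1\}$, we achieve this by moving the reference points of $B_{k+1}$ to the terminal foot. This applies a scalar multiple of $\sB_{k+1}^{b_{k+1}}$ to the vector, so it replaces $\mu_{k+1}$ with $\mu_{k+1}-2b_{k+1}$. The twist fixes the new reference configuration, and acts on its fiber by \eqref{E:psi_I}. Moreover, this configuration belongs to the leading term. Transporting back, we see that the leading term is $q^{\xi^2/2+\xi}$ times the cycle with the same indices as $y$, where
\[
 \xi = -\mu_k \quad \text{or} \quad \xi = \mu_{k+1} - 2b_{k+1} - 2 - \mu_k,
\]
respectively. On the quantum side, \eqref{E:v_inverse} and the coproduct of $e_\xi^\gamma$ give the same expression modulo $F_IU^{\vartheta'}$, except that in the second case $\xi$ is replaced by $\mu_{k+1} + 2(r-1-b_{k+1}) - \mu_k = \xi + 2r$. This only multiplies the expression by $q^{2r\gamma}$. Therefore
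\[
 (T - \kappa v_I^{-1})(U^\vartheta) \subset F_IU^{\vartheta'}
\]
for a nowhere vanishing entire function $\kappa$ of the labels.

If $2\gamma \notin \Z$, then Lemma~\ref{L:rigidity} gives $T = \kappa v_I^{-1}$. In the bases with $\mu_j \in \alpha_j + \{0,2,\ldots,2r-2\}$, the matrices of both sides depend continuously on the labels. Hence the equality holds for every $\vartheta$.
\end{proof}

\subsection{The remaining twists}

\begin{proposition}\label{P:B}
The map $(\tau_{B_j})_*$ preserves small cycles, and $\Phi \circ (\tau_{B_j})_*$ agrees with $J(\tau_{B_j}) \circ \Phi$ up to a non-zero scalar.
\end{proposition}

\begin{proof}
Both maps only involve the $j$th handle, and both preserve $a_j+b_j$. So we may suppose that $g = 1$. The arc $\tau_B(A)$ leaves $A^-$, turns to the left, runs leftwards below $B$, and then follows the lower side of $B$ through its cut. It returns leftwards near $\partial_-$, and finally follows $A$. In $(\tau_B)_*Y(b,a,\mu)$, its $a$ reference points lie before the first turn, and the vector is $\psi_{\tau_B}(w_\mu)$. We cut this arc along its return path, and we consider the term with $i$ points on the strand parallel to $B$ and $a' = a-i$ points on $A$.

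First we move the last $a'$ points to $A$, one at a time. Each of them passes the points of $B$, and the points that are still waiting, twice on the same side and in opposite directions. These contributions cancel. If $m$ points have already been placed on $A$, then it passes above them rightwards, crosses the cut of $B$, and passes below them leftwards. This gives $t^{-2m}\sB$. The total is $t^{-a'(a'-1)}\sB^{a'}$.

Next we move the remaining $i$ points to the strand below $B$, to the left of the $b$ reference points of $B$. Each of them passes leftwards above the waiting points, below the points of $B$, and below the points already placed on this strand. The first and third contributions cancel in total, and the second ones give $t^{-ib}$. Fusion into $B$ gives $q^{-ib}\sqbinom{b+i}{i}$, which vanishes when $b+i \geq r$. So small cycles are preserved. Using \eqref{E:psi_B}, we obtain
\begin{align*}
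 (\tau_B)_*Y(b,a,\mu)
 &= \sum_{i,\nu} \sqbinom{b+i}{i} q^{2a'(a'-1) + ib - \frac{\nu^2}{2} - \nu} Y(b+i,a',\mu-\nu-2a') \\
 &= \sum_{i,\nu} \sqbinom{b+i}{i} q^{ib + (2a'-1)\nu - \frac{\nu^2}{2}} Y(b+i,a',\mu-\nu),
\end{align*}
where we have shifted $\nu$ by $2a'$. On the other hand,
\[
 \frac{N(b+i,a',\mu-\nu)}{N(b,a,\mu)} = (-1)^i q^{-i(a+2b+\mu) - \frac{i(i-3)}{2} - (2a'+b+i-1)\nu}.
\]
The product of these two coefficients is the coefficient in Lemma~\ref{L:quantum_B}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Proposition~\ref{P:operators}, $\Phi^\vartheta$ is an isomorphism of modules. By Propositions~\ref{P:AZ} and \ref{P:B}, it intertwines the Lickorish twists up to scalars, for every $\vartheta$. These twists generate $\Mod(\varSigma_g)$, and both constructions respect composition up to scalars.
\end{proof}

\section{Integrality and kernels}\label{S:consequences}

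\subsection{Polynomial dependence}

Let $\varLambda$ be the algebra over the Laurent polynomial ring $\Z[t^{\pm1}]$ generated by $\sA_j^{\pm1},\sB_j^{\pm1}$, where $\sA_j\sB_j = t^2\sB_j\sA_j$ and all other pairs of generators commute. The definition of the local system makes sense with fiber $\varLambda$. The resulting homology is a free right $\varLambda$-module with basis $\varGamma(\boldsymbol{b},\boldsymbol{a})$, and $\calH^\vartheta$ is its tensor product with $V^\vartheta$.

If $f \in \calI(\varSigma_g)$, then $f(P)$ and $P$ differ by a product of commutators. So their transports differ by a power of $t^2$. Hence there is a monomial $\psi_f$ in the generators $\sA_j^{\pm1},\sB_j^{\pm1}$ that satisfies \eqref{E:psi} in $\varLambda$. With this choice, $f$ acts on $\calH_n^\vartheta$ through a matrix $M_n(f)$ over $\varLambda$ that depends neither on $r$ nor on $\vartheta$. Notice that $M_0(f) = \psi_f$.

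\begin{proof}[Proof of Corollary~\ref{C:polynomial}]
By \eqref{E:u}, the entries of $f_*$ in the basis formed by the classes $\varGamma(\boldsymbol{b},\boldsymbol{a})(u_{m_1} \otimes \ldots \otimes u_{m_g})$ are fixed Laurent polynomials in $q^{2\alpha_j},q^{2\beta_j}$ over $\Z[q]$. For $\mu = \alpha + 2m$, we have
\[
 q^{2m\beta} N(b,a,\mu) X(b,a,\mu) = q^{-\alpha\beta} q^{-2a\beta} N(b,a,\mu) E^{r-1-b} F^{(a)} T_{\mu+2a} K^\beta.
\]
Thus, up to the common factor $\prod_j q^{-\alpha_j\beta_j}$, the map $\Phi$ sends this basis to the integral one, rescaled by signed Laurent monomials in $q,q^{\alpha_j},q^{\beta_j}$. The claim follows from Theorem~\ref{T:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:kernels}, parts (1) and (2)]
Under the hypothesis of (1), the numbers $q^{\alpha_j},q^{\beta_j}$ are algebraically independent over $\Q(q)$. If the matrix of Corollary~\ref{C:polynomial} is scalar at $\vartheta$, then it is scalar as a matrix of Laurent polynomials, and hence at every $\vartheta'$. The intersection of all the kernels is normal, because conjugation by $f \in \Mod(\varSigma_g)$ sends the kernel for $\vartheta'$ to the kernel for $f_*\vartheta'$.

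For (2), we first observe that a non-zero element of $\varLambda$ has non-zero image in $\mathrm{End}(V^{\vartheta'})$ for all sufficiently large $r'$, uniformly in $\vartheta'$. Indeed, by \eqref{E:u}, monomials whose exponent vectors are distinct modulo $r'$ act by linearly independent operators, and a non-zero Laurent polynomial in $t$ has only finitely many roots. Now suppose that $\bar\rho_{g,r}^{\,\vartheta}(f) \neq 1$. If the monomial $\psi_f$ is not constant, then for large $r'$ it is not a scalar on $\calH_0^{\vartheta'}$, and we are done. Otherwise, we may take $\psi_f = 1$. Then $M_n(f)$ is not the identity for some $n$, by Theorem~\ref{T:main}. For large $r' > n$, every class in $\calH_n^{\vartheta'}$ is small, and $f_*$ is the identity on $\calH_0^{\vartheta'}$ but not on $\calH_n^{\vartheta'}$. So it is not a scalar.
\end{proof}

\subsection{Braids of handles}

Braiding the $g$ handles of $\varSigma_g$ defines a homomorphism from the pure braid group $P_g$ to $\calI(\varSigma_g)$. It is injective, since it is induced by the inclusion of a disc with $g$ holes whose complement consists of one-holed tori \cite[Theorem~3.18]{FM12}. By \cite[Theorem~1.1]{DMW24}, the functor $J$ is braided monoidal. Hence $\bar\rho_{g,r}^{\,\vartheta}$ restricts to the projectivization of the linear action of $P_g$ on $\bigotimes_j \fu_{\alpha_j}^{\beta_j}$ given by the R-matrix of $\fu_0^0$. The following proof uses Long's observation that normal subgroups of mapping class groups intersect \cite{Lo86}, in the elementary case of free groups.

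\begin{proof}[Proof of Theorem~\ref{T:kernels}, part (3)]
We claim that every simple $\fu_0^0$-module is a composition factor of the adjoint representation $\fu_\alpha^\beta$, for all $\alpha$ and $\beta$. Give $X(b,a,\mu)$ the degree $d = r-1-a-b$. For $0 \leq d \leq r$, the part of degree $d$ has dimension $r(r-d)$, and $K$ acts on it by $q^{2d}$. Since $E$ raises the degree by one, it has a non-zero kernel in each degree $0 \leq d < r$. Thus every $r$th root of unity is the weight of a highest weight vector. Simple $\fu_0^0$-modules are classified by their highest weights, and each is a quotient of any highest weight module with the same weight. This proves the claim.

We choose a composition series for each factor of $U^\vartheta$. By naturality of the braiding, we obtain a $P_g$-invariant filtration of $U^\vartheta$. Its subquotients are tensor products $L_1 \otimes \ldots \otimes L_g$ of simple modules, and every such product occurs.

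Suppose that $\varPi$ acts faithfully on one of them. An element of $\varPi$ that acts on $U^\vartheta$ by a scalar is then central in $\varPi$. Since $\varPi$ is free of rank $g-1 \geq 2$, this element is trivial.

Conversely, suppose that $\varPi$ has a non-trivial kernel on each of them. In a non-abelian free group, every non-trivial normal subgroup is non-abelian and has trivial centralizer. So any two of them have non-trivial intersection, since it contains their commutator. The intersection of our finitely many kernels is therefore a non-abelian free group. It acts trivially on all subquotients of the filtration, so its image in $\GL(U^\vartheta)$ is nilpotent. Hence it does not act faithfully.
\end{proof}

\begin{corollary}\label{C:braids}
Let $g \geq 3$. If $\bar\rho_{g,r}^{\,\vartheta}$ is faithful for some odd $r \geq 3$ and some class $\vartheta$, then the braid group on $g$ strands embeds in $\GL_d(\Z)$ for some $d$.
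\end{corollary}

\begin{proof}
By Theorem~\ref{T:kernels}, $\varPi$ acts faithfully on a product $L_1 \otimes \ldots \otimes L_g$ of simple modules. The bases $F^{(a)}x$, where $x$ is a highest weight vector, span a $\Z[q]$-lattice preserved by the R-matrix and its inverse. So we obtain a representation of $P_g$ on a free abelian group of finite rank. Its kernel meets the normal subgroup $\varPi$ trivially, and thus centralizes it. The centralizer of the point-pushing subgroup $\varPi$ is the center of $P_g$, which is generated by the full twist, and on which the exponent sum is injective. We represent the exponent sum by unipotent integer matrices of size $2$, and take the direct sum. This gives a faithful integral representation of $P_g$, which we induce to the braid group.
\end{proof}

\end{document}
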